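\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Rigidity of reducible symmetric spaces]{Rigidity of reducible symmetric spaces and of products of Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact shrinking Ricci soliton of non-negative sectional curvature which is close to a product of solitons is itself a product. Hence the de Rham decomposition is constant along families of non-negatively curved Einstein metrics or solitons. Without any curvature assumption, we show that a soliton close to a symmetric space of compact type is a multiply warped product over the Hermitian and $G_2$ factors. We deduce the rigidity of a class of symmetric spaces with arbitrarily many factors. The rigidity of all reducible symmetric spaces is not settled here.
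\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Rigidity of products}
An Einstein metric is \emph{rigid} if every nearby Einstein metric is homothetic to it. Koiso \cite{Koi80,Koi82} asked which compact symmetric spaces have this property. By his work, and by the more recent papers \cite{BHMW,HSS1,HSS2}, a simply connected irreducible symmetric space of compact type is rigid unless, possibly, it is one of
\begin{equation}\label{list}
\begin{gathered}
SU_{2m},\quad SU_{2m}/SO_{2m},\quad \mathrm{Gr}_p(\mathbb{C}^{2m})\ \ (2\le p\le m)\qquad (m\geq2),\\
SU_{2m}/Sp_m\ \ (m\ge 3),\qquad E_6/F_4 .
\end{gathered}
\end{equation}
Reducible spaces present a separate difficulty. A product can have infinitesimal deformations which come from none of its factors, in which the size of one factor varies over another. Their number can grow quadratically with the number of factors. The underlying question makes sense for any product: can an Einstein deformation destroy the de Rham decomposition?

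Our first theorem shows that it cannot do so without creating negative curvature. It applies to Ricci solitons as well as to Einstein metrics, and nothing is assumed about the factors. We normalise all solitons by $\Ric(g)+\Hess(f)=g$.

\begin{theorem}\label{ThmA}
Let $g_0$ be the product of closed shrinking Ricci solitons $(M_1,g_1),\dots,(M_r,g_r)$, where $r\ge2$. There are a neighbourhood $\mathcal U$ of $g_0$ and a constant $c>0$ with the following property. After a diffeomorphism close to the identity, every soliton in $\mathcal U$ has the form $g'+w$, where $g'$ is a product metric close to $g_0$, and some plane spanned by $X\in TM_i$ and $Y\in TM_j$, $i\ne j$, has
\[
\sec(X,Y)\le -c\,\|w\|_{C^{2,\alpha}} .
\]
In particular, every soliton in $\mathcal U$ with non-negative sectional curvature is isometric to a product of solitons close to the $g_i$.
\end{theorem}

For non-negatively curved metrics, this reduces Koiso's problem to the irreducible case.

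\begin{theorem}\label{ThmB}
Let $M$ be closed and simply connected.
\begin{enumerate}[(i)]
\item In a continuous family of shrinking solitons on $M$ with $\sec\ge0$, parametrised by an interval, the number and the dimensions of the irreducible de Rham factors are constant.
\item An Einstein symmetric space of compact type with no factor in \eqref{list} is isolated among Einstein metrics with $\sec\geq0$.
\item An Einstein product of compact rank one symmetric spaces is isolated among shrinking solitons with $\sec\ge0$.
\end{enumerate}
\end{theorem}

\subsection{Rigidity without curvature assumptions}
The next result describes all the solitons near a symmetric space. It holds for a larger class of factors, which we call \emph{tame} (Definition \ref{def:tame}). This class contains the irreducible symmetric spaces of compact type and all linearly semistable Einstein manifolds with $\Ric=g$. We call a factor \emph{resonant} if $2$ is an eigenvalue of $-\Delta$ on functions. The resonant simply connected irreducible symmetric spaces are the Hermitian ones and the group $G_2$.

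\begin{theorem}\label{ThmC}
Let $M=B\times N_1\times\dots\times N_q$ be a product of tame Einstein manifolds, where $B$ is the product of the resonant factors. Every soliton close to the product metric is isometric to a multiply warped product
\[
b+\sum_{j=1}^q a_j\,g_j' .
\]
Here $b$ is a metric on $B$, the $a_j$ and the soliton potential are functions on $B$, and $g_j'$ is an Einstein metric on $N_j$ close to the given one.
\end{theorem}

The equations for $b$ and the $a_j$ involve the $N_j$ only through their dimensions. We solve them for the following bases.

\begin{theorem}\label{ThmD}
Let $N_1,\dots,N_q$ be tame and non-resonant, and let
\[
M=(S^2)^p\times(\CP^2)^k\times N_1\times\dots\times N_q,\qquad p\le1,\quad k,q\ge0 .
\]
Every soliton close to the product Einstein metric is isometric to the product of the standard metric on $(S^2)^p\times(\CP^2)^k$ with Einstein metrics on the $N_j$ close to the given ones. In particular, if the $N_j$ are rigid, then $M$ is isolated among Ricci solitons.
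\end{theorem}

For example, the $N_j$ may be any spheres of dimension at least three, or any of the groups $SU_{2n+1}$ treated in \cite{BHMW}.

\subsection{Existing work on rigidity of products}
Koiso \cite{Koi82} proved that $\CP^{2n}\times S^2$ is rigid although it has infinitesimal Einstein deformations. The deformation theory of solitons is due to Podest\`a and Spiro \cite{PS}. Kr\"oncke \cite{Kro} proved that $\CP^{2n}$ is isolated among solitons, and Li and Zhang \cite{LZ} removed the parity condition. Sun and Zhu \cite{SZ} treated $S^2\times S^2$ and $S^2\times N$, and Li and Zhang treated $\CP^{2n}\times N$, under spectral conditions on $N$. These are the closest results to Theorem \ref{ThmD}, and we use the same general method of computing obstructions up to third order. The new features of Theorem \ref{ThmD} are that the number of factors is arbitrary and that the $N_j$ may have infinitesimal deformations or moduli. The use of matrix algebra to exclude zeros of the second order obstruction goes back to Koiso and is developed in \cite{BHMW}. A survey of the subject is \cite{SS}.

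The proof of Theorem \ref{ThmA} uses Berger's observation that the first variation of the mixed curvature of a product has average zero; see \cite{Ber,BDS}. In dimension four much more is known: by the preprint \cite{OAI}, a closed positive Einstein four-manifold with $\sec\ge0$ and a flat plane is covered by $S^2\times S^2$. We do not use this result.

\subsection{Conventions}
Manifolds are closed and connected. Unless a norm is specified, closeness of metrics refers to the smooth topology, and $\alpha\in(0,1)$ is fixed. A closed shrinking soliton is gradient \cite{Per}. Taking the trace and integrating shows that a soliton close to a normalised one can be normalised by a scaling close to $1$. The Laplacian $\Delta$ has non-positive spectrum, and
\[
\Delta_f=\Delta-\nabla_{\nabla f},\qquad \dv_f=\dv-\iota_{\nabla f},\qquad Lh=-\Delta_fh-2\Rm(h).
\]
The sign of $\Rm$ is such that $\Rm(g)=\Ric$. On an Einstein manifold with $\Ric=g$, the operator $L+2$ is the Lichnerowicz Laplacian. Tensors on a factor are identified with their pull-backs to a product.

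\section{Deformations of Ricci solitons}\label{sec:deform}

\subsection{General theory}
Let $(M^n,g_0,f_0)$ be a soliton. We fix the additive constant in the potential by the equation
\begin{equation}\label{pot}
2\Delta f-|\nabla f|^2+\mathrm{scal}+2f=n ,
\end{equation}
so that $f_0=0$ if $g_0$ is Einstein. There is no non-zero parallel vector field $X$, since $\Hess(f_0)(X,X)=|X|^2$ would fail at a maximum of $f_0$. The Bochner formula therefore shows that the eigenvalues of the weighted Hodge Laplacian on $1$-forms, and the non-zero eigenvalues of $-\Delta_{f_0}$ on functions, are greater than $1$.

The linearisation of \eqref{pot} in $f$ is $2(\Delta_{f_0}+1)$, which is thus invertible. For $g$ near $g_0$ in $C^{2,\alpha}$, equation \eqref{pot} has a unique solution $f_g$ near $f_0$. We obtain a smooth map from $C^{2,\alpha}$ to $C^\alpha$,
\[
S(g)=\Ric(g)+\Hess_g(f_g)-g .
\]
The potential of a soliton near $g_0$ satisfies $\Delta f=n-\mathrm{scal}$, so it is near $f_0$ and equals $f_g$. Hence the solitons near $g_0$ are the zeros of $S$. We need two standard facts.

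\begin{proposition}[\cite{Ebin,PS} and \cite{CZ}]\label{prop:std}\
\begin{enumerate}[(i)]
\item If metrics converge to $g_0$, then after diffeomorphisms converging to the identity they have the form $g_0+h$, with $h\to0$ and $\dv_{f_0}h=0$.
\item If $\dv_{f_0}h=0$, then the derivatives of $f_g$ and $S(g)$ at $g_0$ in the direction $h$ are $\frac12\tr\, h$ and $\frac12Lh$.
\end{enumerate}
\end{proposition}

We call the set of metrics $g_0+h$ with $\dv_{f_0}h=0$ the \emph{slice}.

\subsection{Deformations of products}
Now let $g_0=\sum g_i$ and $f_0=\sum f_i$ be a product of solitons. A symmetric tensor $h$ has blocks $h_{ij}$, and $L$ preserves this decomposition. Let $Ph=\sum_i \bar h_{ii}$, where $\bar h_{ii}$ is the average of $h_{ii}$ over all factors except $M_i$, with respect to the weighted measure. Then $P$ is a projection onto the sums of tensors on the individual factors. It is bounded on H\"older spaces, commutes with $L$ and preserves $\ker\dv_{f_0}$.

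\begin{lemma}\label{lem:block}
If $Lw=0$, then $w_{ij}=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
On an off-diagonal block the curvature term vanishes, so $\Delta_{f_0}w_{ij}=0$ and $w_{ij}$ is parallel. Evaluating it on a fixed tangent vector of $M_j$ gives a parallel $1$-form on $M_i$, which must vanish.
\end{proof}

Let $X\in TM_i$ and $Y\in TM_j$ with $i\ne j$. The quantity $\sec(X,Y)|X\wedge Y|^2$ vanishes for every product metric. Its derivative at $g_0$ in the direction of a block diagonal tensor $w$ is
\[
K_w(X,Y)=-\tfrac12\left((\nabla^2_{X,X}w)(Y,Y)+(\nabla^2_{Y,Y}w)(X,X)\right).
\]

\begin{lemma}\label{lem:mixed}
Let $w$ be block diagonal with $\dv_{f_0}w=0$. If $K_w(X,Y)\ge0$ for all such $X$ and $Y$, then $w=Pw$.
\end{lemma}
\begin{proof}
Fix $i\neq j$, and write $\Delta_i$ and $\Hess_j$ for the unweighted operators along the factors. The sum of $K_w$ over orthonormal bases of $TM_i$ and $TM_j$ is
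\[
-\tfrac12(\Delta_i\,\tr\, w_{jj}+\Delta_j\,\tr\, w_{ii}),
\]
which has integral zero. Each summand is non-negative and the bases are arbitrary, so $K_w=0$. Taking the trace in $X$ alone gives
\[
\Delta_iw_{jj}=-\Hess_j(\tr\, w_{ii}).
\]
Since $w$ is block diagonal, $\dv_{f_j}w_{jj}=0$ along $M_j$, and $\Delta_i$ commutes with $\dv_{f_j}$. On each copy of $M_j$, the tensor $\Delta_iw_{jj}$ is therefore both a Hessian and $\dv_{f_j}$-free. Such tensors are orthogonal in $L^2(e^{-f_j})$, so $\Delta_iw_{jj}=0$. Thus $w_{jj}$ is constant along $M_i$ for every $i\ne j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Put the soliton in the slice as $g_0+h$, and take $g'=g_0+Ph$ and $w=h-Ph$. Suppose that no $\mathcal U$ and $c$ work. Then there are solitons $g'_m+w_m\to g_0$ with $w_m\neq0$, all of whose mixed sectional curvatures are at least $-\|w_m\|_{C^{2,\alpha}}/m$.

Equation \eqref{pot} is additive over products, so $S(g_m')$ lies in the image of $P$. Therefore
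\[
0=(1-P)\bigl(S(g_m'+w_m)-S(g_m')\bigr)=\tfrac12Lw_m+o(\|w_m\|_{C^{2,\alpha}})
\]
in $C^\alpha$. Here we used the smoothness of $S$, Proposition \ref{prop:std}(ii) and $Pw_m=0$. Since $L$ is Fredholm from $C^{2,\alpha}$ to $C^\alpha$, a subsequence of $w_m/\|w_m\|_{C^{2,\alpha}}$ converges in $C^{2,\alpha}$ to a tensor $w\ne0$. It satisfies
\[
Lw=0,\qquad \dv_{f_0}w=0,\qquad Pw=0,
\]
and it is block diagonal by Lemma \ref{lem:block}.

The mixed curvatures of $g_m'$ vanish. Dividing those of $g_m'+w_m$ by $\|w_m\|_{C^{2,\alpha}}$ and passing to the limit gives $K_w\ge0$. Lemma \ref{lem:mixed} yields $w=Pw=0$, a contradiction.

If $\sec\ge0$, the estimate forces $w=0$. The metric is then a product, and $S=0$ says that each factor is a soliton.
\end{proof}

\section{Input from representation theory}\label{sec:rep}
In Sections \ref{sec:rep}--\ref{sec:calc}, all background metrics satisfy $\Ric=g$.

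\begin{definition}\label{def:tame}
An Einstein manifold is \emph{tame} if the only eigenvalue of $L+2$ on symmetric $2$-tensors that is less than $1$ is the simple eigenvalue $0$, with eigentensor $g$.
\end{definition}

Every symmetric $2$-tensor is the sum of a transverse trace-free tensor, a function times $g$, and a Lie derivative of $g$. On the last two types, the eigenvalues of $L+2$ are eigenvalues of the Laplacian on functions or $1$-forms. Hence a manifold with $L\ge0$ on transverse trace-free tensors, that is, a linearly semistable one, is tame.

The following calculation is in the spirit of \cite{Koi80}; see also the tables in \cite{CH}.

\begin{lemma}\label{lem:tame}
A simply connected irreducible symmetric space $G/K$ of compact type is tame. It is resonant if and only if it is Hermitian or is the group $G_2$.
\end{lemma}
\begin{proof}
We take $G$ simply connected and normalise the Casimir operator by the Killing form. Then $L+2$ on tensors, and $-\Delta$ on functions, act as $2\Cas$ \cite{Koi80}. Freudenthal's formula gives the following facts about a non-trivial irreducible representation of a simple group.
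\begin{itemize}
\item Its Casimir constant is at least $3/8$.
\item The constant is less than $1/2$ only for the defining representations of $SU_n$ and $Sp_n$ and their duals.
\item It equals $1/2$ only for the seven-dimensional representation of $G_2$.
\item It equals $1$ only for the adjoint representation.
\end{itemize}

Let $\mathfrak p$ be the isotropy representation. By Frobenius reciprocity, a representation $V$ occurs among the symmetric $2$-tensors only if $\mathrm{Hom}_K(V,s^2\mathfrak p_{\mathbb C})\ne0$. The trivial representation contributes only $g$.

Suppose that $G$ is simple. Central elements of $G$ lying in $K$ act trivially on $\mathfrak p$. This excludes the defining representations, except for $SU_n/SO_n$ with $n$ odd. In that case $s^2(s^2_0\mathbb R^n)$ is the sum of $s^4_0\mathbb R^n$, the Weyl tensors, $s^2_0\mathbb R^n$ and $\mathbb R$, so it does not contain $\mathbb R^n$. For a group manifold, $G=K\times K$. A representation with two non-trivial tensor factors has $\Cas\ge3/4$, and the diagonal centre excludes a defining representation tensored with the trivial one. This proves tameness.

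If $G$ is simple, resonance means that the adjoint representation has a $K$-fixed vector, that is, $G/K$ is Hermitian. On a group manifold the functions are sums of the $V\otimes V^*$, so resonance means that some $V$ has $\Cas=1/2$.
\end{proof}

We write $V_i$ for the $2$-eigenspace of $-\Delta$ on $M_i$, and $L_i$ for the operator $L$ of $M_i$.

\begin{lemma}\label{lem:kernel}
On a product of tame Einstein manifolds,
\[
\ker L=\bigoplus_i\ker L_i\ \oplus\ \bigoplus_{i\ne j}V_i\,g_j .
\]
The $2$-eigenspace of $-\Delta$ is $\bigoplus_i V_i$, and $1$ is not an eigenvalue.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:block} we need only consider a diagonal block $jj$. There the eigenvalues of $L+2$ are the sums $\nu+\sum_{i\ne j}\mu_i$, where $\nu$ is an eigenvalue of $L_j+2$ and $\mu_i$ is one of $-\Delta_i$. Each non-zero $\mu_i$ exceeds $1$, and $\nu=0$ or $\nu\ge1$. So the sum is $2$ only if all the $\mu_i$ vanish, or if $\nu=0$ and exactly one $\mu_i$ is non-zero. The argument for functions is the same.
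\end{proof}

We shall also need an algebraic fact. Let $\mathcal H$ denote the space of trace-free Hermitian $3\times3$ matrices.

\begin{lemma}\label{lem:cubic}
For positive numbers $n_j$, the polynomial
\[
C(\sigma,\varphi)=\tr\Bigl(\tfrac83\sigma^3+\sum_jn_j\bigl(2\sigma\varphi_j^2-\tfrac23\varphi_j^3\bigr)\Bigr),\qquad \sigma,\varphi_j\in\mathcal H,
\]
has no non-zero critical point.
\end{lemma}
\begin{proof}
Put $y_j=\varphi_j-\sigma$. At a critical point there are real numbers $c$ and $c_j$ with
\begin{equation}\label{crit}
4\sigma^2+\sum_jn_j\varphi_j^2=c\,\mathrm{Id},\qquad y_j^2=\sigma^2+c_j\,\mathrm{Id}.
\end{equation}
It suffices to show that $c=0$.

Every $a\in\mathcal H$ satisfies
\[
(\tr\, a^2)^2=2\,\tr\, a^4,\qquad a\,(a^2-\tfrac12\tr\, a^2)=(\det a)\,\mathrm{Id}.
\]
Let $T=\tr\,\sigma^2$. The first identity, applied to $y_j$ and $\sigma$, gives $c_j(2T+3c_j)=0$. If $3c_j=-2T$, then $\tr\, y_j^2=-T$, which forces $T=0$. So $c_j=0$ in either case, and $y_j^2=\sigma^2$.

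If $\sigma$ has a kernel, then every $y_j$, and hence every $\varphi_j$, vanishes on it. The first equation in \eqref{crit} then gives $c=0$.

If $\sigma$ is invertible, the second identity and $\det y_j=\pm\det\sigma$ give $y_j=\pm\sigma$. Thus each $\varphi_j$ is $0$ or $2\sigma$, and \eqref{crit} shows that $\sigma^2$ is scalar. This is impossible for an invertible trace-free matrix of odd size.
\end{proof}

\section{Reduction to warped products}\label{sec:warp}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Put $N=\prod N_j$, and let $g_j$ be the given metric on $N_j$. Let $(g,f)$ be a soliton in the slice, with $g-g_0$ and $f$ of size at most $\varepsilon$ in $C^2$. Traces, divergences and averages refer to $g_0$. Let $\cT$ be the space spanned by the symmetric tensors on $B$, the symmetric tensors on each $N_j$, and the tensors $\varphi g_j$ with $\varphi\in C^\infty(B)$. The operator $L$ preserves $\cT$ and $\cT^\perp$, and $\ker L\subset\cT$ by Lemma \ref{lem:kernel}.

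\smallskip
\emph{Step 1: the nearest warped product.}
Let $b$ be the average over $N$ of the $B$-block of $g$. Let $g_j'$ be the average of the $N_j$-block $g_{jj}$ over all the other factors. Define $a_j\in C^\infty(B)$ by
\[
a_j\int_N\tr\, g_j'=\int_N\tr\, g_{jj}.
\]
Then $a_j$ has mean $1$. Setting $\gamma=b+\sum a_jg_j'$ and $w=g-\gamma$, we find that $w\in\cT^\perp$. Averaging the equation $\dv\, g=0$ gives $\dv\, b=0$ and $\dv\, g_j'=0$. Hence $\dv\, w=0$.

Let $f_B$ be the average of $f$ over $N$, and set
\[
\eta=f-f_B-\tfrac12\tr\, w,\qquad E_j=\Ric(g_j')-\lambda_jg_j',\qquad E=\sum E_j,
\]
where the constant $\lambda_j$ is chosen so that $\tr\, E_j$ has mean zero. The average of $\eta$ over $N$ vanishes. The theorem asserts that
\[
\delta=\|w\|_{H^2}+\|\eta\|_{H^2}+\|E\|_{L^2}
\]
is zero. Below, $O(\varepsilon\delta)$ denotes a term whose $L^2$ norm is at most $C\varepsilon\delta$, with $C$ depending only on $g_0$.

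\smallskip
\emph{Step 2: the equation.}
By the formulae for the curvature of a multiply warped product,
\[
\Ric(\gamma)+\Hess_\gamma(f_B)-\gamma=\beta+\sum c_jg_j'+E
\]
for a tensor $\beta$ on $B$ and functions $c_j$ on $B$. The derivative of the map $(g,f)\mapsto\Ric(g)+\Hess_g(f)-g$ is a linear operator of order two. Its coefficients depend smoothly on the $2$-jet of $(g,f)$. At $(g_0,0)$ it sends $(w,f-f_B)$ to $\frac12Lw+\Hess(\eta)$. The soliton equation therefore gives
\[
\beta+\sum c_jg_j'+E+\tfrac12Lw+\Hess(\eta)=O(\varepsilon\delta).
\]
Average over $N$ the $B$-block of this equation, and the trace of each $N_j$-block. The last three terms on the left contribute nothing, so $\beta$ and the $c_j$ are $O(\varepsilon\delta)$. Thus
\begin{equation}\label{main}
E+\tfrac12Lw+\Hess(\eta)=O(\varepsilon\delta).
\end{equation}

\smallskip
\emph{Step 3: the estimate.}
On an Einstein manifold $\dv\, w=0$ implies $\dv\, Lw=0$, and $\dv\,\Hess(\eta)=d(\Delta+1)\eta$. The contracted Bianchi identity for the metrics $g'_j$ shows that $\dv\, E-\frac12d\,\tr\, E$ has $H^{-1}$ norm at most $C\varepsilon\delta$. Since $\eta$ and $\tr\, E$ have mean zero, the divergence of \eqref{main} yields
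\begin{equation}\label{div}
(\Delta+1)\eta+\tfrac12\tr\, E=O(\varepsilon\delta).
\end{equation}
Let $\eta_j$ be the average of $\eta$ over all factors except $N_j$. The function $\tr\, E$ is a sum of functions on the individual $N_j$, and $\Delta+1$ is invertible. So \eqref{div} gives
\[
\Bigl\|\eta-\sum\eta_j\Bigr\|_{H^2}\le C\varepsilon\delta,\qquad (\Delta+1)\eta_j+\tfrac12\tr\, E_j=O(\varepsilon\delta).
\]
Both $E$ and the $\Hess(\eta_j)$ lie in $\cT$. Projecting \eqref{main} to $\cT^\perp$, where $L$ is invertible, we obtain $\|w\|_{H^2}\le C\varepsilon\delta$. What remains of \eqref{main} is
\[
E_j+\Hess(\eta_j)=O(\varepsilon\delta).
\]
Its trace, combined with the previous equation for $\eta_j$, gives $(\Delta+2)\eta_j=O(\varepsilon\delta)$. As $N_j$ is not resonant, $\|\eta_j\|_{H^2}\le C\varepsilon\delta$, and so $E_j=O(\varepsilon\delta)$.

Altogether $\delta\le C\varepsilon\delta$. Hence $\delta=0$ when $\varepsilon$ is small.
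\end{proof}

\section{Calculations for $\CP^2$ and $S^2$}\label{sec:calc}
Throughout this section,
\[
M=(S^2)^p\times(\CP^2)^k\times\RP^{n_1}\times\dots\times\RP^{n_q},\qquad p\le1,\quad n_j\ge2 .
\]
All the factors are tame. The real projective spaces are not resonant. No factor has a non-zero infinitesimal Einstein deformation \cite{Koi80}. On an Einstein manifold, $\ker L\cap\ker\dv$ is the sum of the infinitesimal Einstein deformations and the tensors $\sigma g+\Hess(\sigma)$ with $\Delta\sigma=-2\sigma$ \cite{PS,Kro}. By Lemma \ref{lem:kernel},
\[
K:=\ker L\cap\ker\dv=\bigoplus_iK_i ,
\]
where $i$ runs over the resonant factors and $K_i$ consists of the tensors
\begin{equation}\label{Ki}
2\bigl(\sigma g_i+\Hess(\sigma)\bigr)+2\sum_{j\ne i}\varphi_jg_j,\qquad \sigma,\varphi_j\in V_i .
\end{equation}
For $S^2$ the first term vanishes identically, and we take $\sigma=0$.

\subsection{The reduced functional}
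We use Perelman's functional \cite{Per} at scale $\tau=\frac12$, with the mass constraint absorbed by a Lagrange multiplier:
\[
\cW(g,f)=\frac{1}{\vol(g_0)}\int_M\left(\tfrac12(\mathrm{scal}-n+|\nabla f|^2)+f+1\right)e^{-f}\,d\vol_g .
\]
It is invariant under diffeomorphisms. Its Euler--Lagrange equation in $f$ is \eqref{pot}, and its critical points are the normalised solitons.

Consider $g\mapsto\cW(g,f_g)$ on the slice. By Proposition \ref{prop:std}, its Hessian at $g_0$ is a multiple of $L$. The Lyapunov--Schmidt method gives a smooth map $\kappa\mapsto g(\kappa)=g_0+\kappa+O(|\kappa|^2)$ from a neighbourhood of $0$ in $K$ to the slice. It is equivariant under the isometries of the factors, and the gradient of the functional on the slice at $g(\kappa)$ lies in $K$. Set
\[
\Phi(\kappa)=\cW(g(\kappa),f_{g(\kappa)})=1+\Phi_3(\kappa)+\Phi_4(\kappa)+O(|\kappa|^5),
\]
where $\Phi_d$ is homogeneous of degree $d$. Every soliton in the slice near $g_0$ is $g(\kappa)$ for a critical point $\kappa$ of $\Phi$.

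The isometry group of the $i$th factor has no non-zero fixed vector in $K_i$, and it acts trivially on the other summands. Hence $\Phi_3$ is the sum of its restrictions to the $K_i$. The antipodal map shows that $\Phi$ is even in the component belonging to $S^2$.

To compute $\Phi$ on $K_i$, write $m=\dim M_i$, and let $n_j=\dim M_j$ for every $j\ne i$. For functions $\sigma,\varphi_j,\psi$ on $M_i$, consider
\begin{equation}\label{ansatz}
g=e^{2\sigma}g_i+\sum_{j\ne i}e^{2\varphi_j}g_j,\qquad f=\psi+m\sigma+\sum_{j\neq i} n_j\varphi_j .
\end{equation}
From now on, integrals are averages over $(M_i,g_i)$.

\begin{lemma}\label{lem:W}
Let $U(t)=\frac12e^{-2t}+t-\frac12=t^2-\frac23t^3+\frac13t^4+O(t^5)$. For the pair \eqref{ansatz},
\begin{multline*}
\cW=\int\Bigl(mU(\sigma)+\sum n_jU(\varphi_j)+1+\psi\\
+\tfrac12e^{-2\sigma}\bigl(|\nabla\psi|^2+2\langle\nabla\psi,\nabla\sigma\rangle-(m-2)|\nabla\sigma|^2-\sum n_j|\nabla\varphi_j|^2\bigr)\Bigr)e^{-\psi}.
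\end{multline*}
\end{lemma}
\begin{proof}
We have $e^{-f}d\vol_g=e^{-\psi}d\vol_{g_0}$. With $T=\sum n_j\varphi_j$, the scalar curvature is
\begin{multline*}
\sum n_je^{-2\varphi_j}+e^{-2\sigma}\Bigl(m-2(m-1)\Delta\sigma-(m-1)(m-2)|\nabla\sigma|^2\\
-2\Delta T-2(m-2)\langle\nabla\sigma,\nabla T\rangle-|\nabla T|^2-\sum n_j|\nabla\varphi_j|^2\Bigr).
\end{multline*}
Integrating by parts against $e^{-2\sigma-\psi}$ replaces each $\Delta u$ by $\langle\nabla u,\nabla(2\sigma+\psi)\rangle$. After adding $|\nabla f|_g^2=e^{-2\sigma}|\nabla(\psi+m\sigma+T)|^2$, all terms containing $\nabla T$ cancel, and the formula follows.
\end{proof}

\subsection{Computing $\Phi_3$}

\begin{lemma}\label{lem:CP2}
If $M_i=\CP^2$, then $\Phi_3|_{K_i}$ has no non-zero critical point.
\end{lemma}
\begin{proof}
Along a curve whose tangent is in the null space of the Hessian of $\cW$, the cubic Taylor coefficient of $\cW$ depends only on that tangent. By diffeomorphism invariance it does not change when a Lie derivative is added to the tangent.

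Take $\sigma,\varphi_j\in V_i$ and $\psi=-2\sigma$. The curve \eqref{ansatz} with data $t(\sigma,\varphi_j,\psi)$ has tangent \eqref{Ki}, up to the Lie derivative $2\Hess(\sigma)$. The derivative of its potential is $(m-2)\sigma+\sum n_j\varphi_j$, which is half the trace of \eqref{Ki}. So this curve computes $\Phi_3$.

Along it $e^{-2\sigma-\psi}=1$, so the gradient terms in Lemma \ref{lem:W} are exactly quadratic in $t$. With $m=4$, the remaining terms give
\[
\Phi_3=\int\Bigl(\tfrac83\sigma^3+\sum n_j\bigl(2\sigma\varphi_j^2-\tfrac23\varphi_j^3\bigr)\Bigr).
\]
The space $V_i$ consists of the functions $\langle az,z\rangle/|z|^2$ with $a\in\mathcal H$, and the average of the cube of such a function is $\frac1{30}\tr\, a^3$. By polarisation, $\Phi_3$ is $\frac1{30}$ times the polynomial of Lemma \ref{lem:cubic}.
\end{proof}

\subsection{Computing $\Phi_4$}
Let $M_i=S^2$, and let $\kappa=2\sum\alpha_jg_j\in K_i$, so that the $\alpha_j$ are linear functions. Put
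\[
a_j=\int\alpha_j^2,\qquad P_j=\alpha_j^2-a_j,\qquad s=\sum n_ja_j,\qquad \Pi=\sum n_jP_j .
\]
Then
\[
\Delta P_j=-6P_j,\qquad |\nabla\alpha_j|^2=2a_j-P_j,\qquad \int P_j^2=\tfrac45a_j^2,\qquad \int\alpha_j^4=\tfrac95a_j^2 .
\]

\begin{lemma}\label{lem:S2}
We have
\[
\Phi_4(\kappa)=-\tfrac12s^2-\tfrac18\int\Pi^2 .
\]
In particular, $\Phi_4<0$ on $K_i\setminus\{0\}$.
\end{lemma}
\begin{proof}
Consider the curve $\tilde c(t)$ of pairs \eqref{ansatz} with
\[
\varphi_j=t\alpha_j+t^2\beta_j,\qquad \sigma=t^2\sigma_2,\qquad \psi=t^2\psi_2 .
\]
By Lemma \ref{lem:W}, we have $\cW(\tilde c(t))=1+t^4J+O(t^5)$, where
\begin{multline*}
J=\int\Bigl(\sum n_j\bigl(\tfrac13\alpha_j^4+\beta_j^2-\tfrac12|\nabla\beta_j|^2-2(a_j+P_j)\beta_j\bigr)\\
+2\sigma_2^2-\tfrac12\psi_2^2+\tfrac12|\nabla\psi_2|^2+\langle\nabla\psi_2,\nabla\sigma_2\rangle+(2s-\Pi)\sigma_2-\tfrac32\Pi\psi_2\Bigr).
\end{multline*}
The Euler--Lagrange equations of $J$ are
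\begin{gather*}
(\Delta+2)\beta_j=2(a_j+P_j),\\
4\sigma_2-\Delta\psi_2=\Pi-2s,\qquad -(\Delta+1)\psi_2-\Delta\sigma_2=\tfrac32\Pi .
\end{gather*}
They are solved by
\[
\beta_j=a_j-\tfrac12P_j,\qquad \sigma_2=-\tfrac12s+\tfrac14\Pi,\qquad \psi_2=0 .
\]
For this choice,
\[
J=\sum n_j\bigl(\tfrac35-1+\tfrac25\bigr)a_j^2-\tfrac12s^2-\tfrac18\int\Pi^2=-\tfrac12s^2-\tfrac18\int\Pi^2 .
\]

It remains to show that $J=\Phi_4(\kappa)$. We claim first that $d\cW=O(t^3)$ along $\tilde c$. The coefficients of $t^0$ and $t^1$ vanish, and the coefficient of $t^2$ is a linear functional $\ell$. It annihilates Lie derivatives, by diffeomorphism invariance. It annihilates variations within \eqref{ansatz}, by the Euler--Lagrange equations above. It is also invariant under the isometries of the factors other than $M_i$. An invariant variation consists of a symmetric tensor on $S^2$, tensors $\varphi_jg_j$, and a function on $S^2$. Every symmetric tensor on $S^2$ is a conformal tensor plus a Lie derivative, so $\ell=0$.

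Next let $c(t)=(g(t\kappa),f_{g(t\kappa)})$. The gradient of $\Phi_3$ vanishes on $K_i$, so the gradient on the slice is $O(t^3)$ along $c$. Diffeomorphism invariance then gives $d\cW=O(t^3)$ along $c$ as well.

The two curves have the same tangent, so $\tilde c(t)-c(t)=O(t^2)$. Thus $d\cW=O(t^3)$ on the segment joining them, and $\cW(\tilde c(t))-\cW(c(t))=O(t^5)$.
\end{proof}

The cancellation in the coefficient of $\sum n_ja_j^2$ reflects the M\"obius invariance of Liouville's equation on $S^2$. It is the reason that the sign of $\Phi_4$ does not depend on the number or the dimensions of the other factors.

\begin{proposition}\label{prop:model}
The only soliton on $M$ in the slice near $g_0$ is $g_0$.
\end{proposition}
\begin{proof}
Write a small critical point of $\Phi$ as $(v,u)$. Here $v$ is the component belonging to $S^2$, which is zero if $p=0$, and $u$ collects the components belonging to the copies of $\CP^2$. By invariance, $\Phi$ has no terms linear in $u$ and is even in $v$.

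Lemma \ref{lem:CP2} and homogeneity give $|\nabla\Phi_3(u)|\ge c|u|^2$. The equation
\[
0=\nabla_u\Phi=\nabla\Phi_3(u)+O\bigl(|u|(|u|^2+|v|^2)\bigr)
\]
therefore implies $|u|\le C|v|^2$. Consequently
\[
0=\langle v,\nabla_v\Phi\rangle=4\Phi_4(v)+O(|v|^6+|v|^2|u|^2)=4\Phi_4(v)+O(|v|^6).
\]
By Lemma \ref{lem:S2}, $v=0$, and then $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
By the proof of Theorem \ref{ThmC}, a nearby soliton in the slice is $b+\sum a_jg_j'$, where $\dv\, b=0$, $\Ric(g_j')=\lambda_jg_j'$, and the potential is a function on $B$. The metric $\lambda_jg_j'$ has Einstein constant $1$. Replace it by the round metric $\hat g_j$ with Einstein constant $1$ on $\RP^{n_j}$, where $n_j=\dim N_j$.

The soliton equations for a multiply warped product involve only the dimensions and Einstein constants of the fibres. Hence $b+\sum(a_j/\lambda_j)\hat g_j$ is a soliton on $B\times\prod\RP^{n_j}$. It lies in the slice and is close to the product metric. By Proposition \ref{prop:model}, $b$ is the standard metric and $a_j=\lambda_j$ for all $j$.
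\end{proof}

\section{Applications and other rigidity problems}\label{sec:app}

\subsection{Applications to non-negative curvature}

\begin{proof}[Proof of Theorem \ref{ThmB}]
(i) Fix a member $g$ of the family. The Hessian of its potential is block diagonal for the de Rham decomposition, so the potential is a sum of functions on the factors. Each factor is thus a closed soliton. If there are at least two factors, Theorem \ref{ThmA} shows that nearby members of the family are products of metrics close to the factors of $g$.

Irreducibility is an open condition. Indeed, suppose that each metric in a convergent sequence carries a non-trivial parallel orthogonal projection. These projections are bounded in every $C^k$, so a subsequence converges to a non-trivial parallel projection for the limit metric. The number and dimensions of the factors are therefore locally constant, and hence constant.

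(ii) By Theorem \ref{ThmA}, a nearby Einstein metric with $\sec\ge0$ is a product of Einstein metrics close to the irreducible factors. Each factor is rigid, by the results of \cite{Koi80,BHMW,HSS1,HSS2} recalled in Section \ref{sec:intro}.

(iii) We argue in the same way, using the fact that each simply connected compact rank one symmetric space is isolated among solitons. For complex projective spaces of complex dimension at least two this is proved in \cite{Kro,LZ}, and for $S^2$ it is due to Hamilton \cite{Ham}. The remaining spaces are not resonant and have no infinitesimal Einstein deformations, so they are isolated by \cite{PS}.
\end{proof}

\subsection{Other rigidity problems}
We do not know whether the splitting conclusion of Theorem \ref{ThmA} holds without a curvature assumption, even for symmetric spaces. In that case Theorem \ref{ThmC} and the proof of Theorem \ref{ThmD} reduce the question to one that depends only on the resonant part $B$ and on the dimensions of the other factors.

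The two calculations of Section \ref{sec:calc} do not extend directly to a general $B$. Lemma \ref{lem:cubic} uses identities particular to $3\times3$ matrices. When there are several copies of $S^2$, the quartic $\Phi_4$ also has terms coupling the different spaces $K_i$, which Lemma \ref{lem:S2} does not control. In particular, we have not decided whether $(S^2)^n$ is rigid for every $n$.

\end{document}
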